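\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Remark}{Remark}

\def\e{\epsilon}
\def\D{\Delta}
\def\E{\mathbf{E}}
\def\Pr{\mathbf{Pr}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cW{\mathcal{W}}
\def\cG{\mathcal{G}}
\def\NC{\mathcal{N}_{\C}}\def\bK{\overline{K}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{A deterministic fully polynomial approximation scheme\\ for the cover time of dense graphs and expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a deterministic algorithm that computes the cover time of a connected $n$-vertex graph $G$, from any starting vertex, to within an additive error $\e$.\\
(a) If $G$ has minimum degree at least $\theta n$, the running time is $(n/\e)^{O(1/\theta)}$. Nothing is assumed about the conductance or the mixing time.\\
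(b) If $G$ has spectral gap at least $\delta$, the running time is $(n/\e)^{O(1/\delta^7)}$, whatever the degrees.\\
(c) More generally, if $k$ eigenvalues of the transition matrix exceed $1-\delta$, the running time is $(n/\e)^{O(k/\delta^3+1/\delta^7)}$.\\
Thus dense graphs and expanders admit a deterministic fully polynomial approximation scheme for the cover time. Feige and Zeitouni gave such a scheme for trees.
\end{abstract}

\section{Introduction}
Let $G=(V,E)$ be a connected graph on $V=[n]$, $n\geq2$, with $m$ edges. Write $\cW_u(0)=u,\cW_u(1),\ldots$ for the simple random walk from $u$, and $T_{cov}(u)$ for the first time by which it has seen all of $V$. Put $C_u=\E(T_{cov}(u))$. The {\em cover time} of $G$ is $C_G=\max_uC_u$. Aleliunas, Karp, Lipton, Lov\'asz and Rackoff \cite{AKLLR} proved that $C_G\leq 2m(n-1)\leq n^3$. So simulation estimates $C_u$ to within $\e$, with high probability, in time polynomial in $n$ and $1/\e$. It is a long-standing question whether a deterministic algorithm can do the same, see Aldous and Fill \cite{AF} and Feige and Zeitouni \cite{FZ}. Such an algorithm is a {\em fully polynomial time approximation scheme}, or FPTAS.

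The deterministic results for general graphs are much coarser. The approximation factor for $C_G$ was reduced from $O(\log n)$, by Matthews \cite{Matt}, to $O((\log\log n)^2)$, by Kahn, Kim, Lov\'asz and Vu \cite{KKLV}, and then to $O(1)$, by Ding, Lee and Peres \cite{DLP}. Feige and Rabinovich \cite{FR} gave a polylogarithmic factor for a prescribed start. Zhai \cite{Z}, extending Ding \cite{Ding}, expressed $C_G$ through the maximum of the Gaussian free field with relative error $O(\sqrt{H_G/C_G})$, where $H_G$ is the largest hitting time. Meka \cite{Meka} approximates the expected maximum within a factor $1+\e$ in time $n^{\tilde O(1/\e^2)}$. This route cannot guarantee a relative error below order $1/\sqrt{\log n}$, because $C_G\leq(1+\log n)H_G$. Feige and Zeitouni \cite{FZ} obtained an FPTAS for trees by dynamic programming. We know of no other broad class of graphs for which one has been found. In the other direction, Aghazadeh \cite{Ag} has shown that exact computation is \#P-hard.

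Cooper, Frieze and Pegden \cite{CFP} studied the set $\cG(n,\theta)$ of connected graphs on $[n]$ whose degrees are all at least $\theta n$. For constant $\theta$ they approximate $C_G$ within a factor $1+o(1)$ when the mixing time is $o(C_G)$, and within a factor $2+o(1)$ otherwise. Our first result is an FPTAS for the whole class.

{\bf Notation:} The degree of $v$ is $d_v$, and $d(S)=\sum_{v\in S}d_v$. The number of edges leaving $S$ is $e(S,\overline S)$. The transition matrix of the walk is $P$, with eigenvalues $1=\lambda_1>\lambda_2\geq\cdots\geq\lambda_n\geq-1$. For a vector $x$, a matrix $K$ and $S\subseteq[n]$, we write $x_S$ for the subvector and $K_S$ for the principal submatrix indexed by $S$. An empty determinant is $1$ and an empty bilinear form is $0$. The norm $\|\cdot\|$ is the Euclidean norm or the operator norm. All constants in $O(\cdot)$ are absolute, and $0<\e<1$.

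\begin{theorem}\label{th1}
There is a deterministic algorithm which, given $G\in\cG(n,\theta)$, a vertex $u$ and $\e$, computes $\widehat C_u$ with
\[
|\widehat C_u-C_u|\leq\e
\]
in time $(n/\e)^{O(1/\theta)}$.
\end{theorem}

The error is additive. Since $C_u\geq1$, the estimate is also within a factor $1\pm\e$, and maximising over $u$ gives $C_G$ to the same accuracy. For example, the cover time of a dense graph can be found to within $n^{-100}$ of a single step in polynomial time.

Density matters only because it limits the number of slow modes of the walk. For $0<\delta\leq1$ let
\[
r_\delta(G)=|\{i:\lambda_i>1-\delta\}|\geq1
\]
be the {\em threshold rank} of $G$. Our main result is the following.

\begin{theorem}\label{th2}
There is a deterministic algorithm which, given any connected graph $G$, a vertex $u$, a rational $\delta\in(0,1]$ and $\e$, computes $\widehat C_u$ with $|\widehat C_u-C_u|\leq\e$ in time
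\[
(n/\e)^{O(k/\delta^3+1/\delta^7)},\qquad\text{where }k=r_\delta(G).
\]
\end{theorem}

The graph may be sparse, irregular or bipartite. The case $k=1$ covers all expanders, and we also obtain all small-set expanders.

\begin{corollary}\label{cor}
Fix $\phi>0$ and an integer $j\geq2$. The cover time, from any start, has a deterministic FPTAS on the connected graphs in which $e(S,\overline S)\geq\phi\, d(S)$ whenever $d(S)\leq 2m/j$.
\end{corollary}

\begin{Remark}
The dependence on $\e$ in Theorem \ref{th2} cannot be improved to a polynomial in $\log(1/\e)$ unless \#P-hard problems can be solved in polynomial time. Indeed, computing $C_u$ to within $2^{-2n}$ is \#P-hard on graphs that have a universal vertex and all other degrees at most five \cite{Ag}. Deleting the row and column of the universal vertex from $P$ leaves row sums at most $4/5$. By interlacing, these graphs have $r_{1/5}(G)=1$.
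\end{Remark}

\begin{Remark}
We do not settle the question for all graphs. Paths and grids have threshold rank linear in $n$ for fixed $\delta$. In particular, Theorem \ref{th2} does not contain the result of \cite{FZ}.
\end{Remark}

Theorem \ref{th2} is derived from a statement about matrices in which no random walk appears. Let $1\leq k\leq n$ and $\D,b\geq1$. Call a real symmetric $n\times n$ matrix $K$ {\em admissible} if all its eigenvalues lie in $[1/2,b]$ and at most $k$ of them exceed $\D$. Let
\begin{equation}\label{z0}
z_0=\frac{1}{100\D^3}.
\end{equation}

\begin{theorem}\label{th3}
Let $K$ be admissible, let $z_0/2\leq z\leq z_0$, and let $x,y\in\R^n$ have norm at most $b$. Then
\begin{equation}\label{Lam}
\Lambda(x,y)=\sum_{S\subseteq[n]}(-z)^{|S|}\,x_S^TK_S^{-1}y_S
\end{equation}
can be computed to within $\e$, deterministically, in time $(\D(nb)^k/\e)^{O(\D^3)}$.
\end{theorem}

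For the Green matrix of the walk, \eqref{Lam} gives the generating function of the number of unvisited vertices at the point $1-z$. We need its value at $0$. As it is bounded on the unit disc, that value can be recovered from points near $1$, see Section \ref{cover}.

Theorem \ref{th3} is proved in Sections \ref{det}--\ref{alg}. We write sums like \eqref{Lam} as Gaussian averages of a determinant, and condition on the $k$ slow modes of the Gaussian field. We then divide out the answer that independent vertices would give. The quotient is an analytic function of moderate size, so a short Taylor polynomial approximates it. That polynomial involves only polynomially many sets $S$.

Several ingredients have precedents. The determinant formula is a form of the supersymmetric representation of random walk, surveyed by Brydges, Imbrie and Slade \cite{BIS}. Enumerating over a few eigenvectors appears in Arora, Barak and Steurer \cite{ABS}, and conditioning on a low-rank Gaussian field in Koehler, Lee and Risteski \cite{KLR}. Truncating a Taylor series is the basis of Barvinok's method \cite{Bar}, but we need only an upper bound and no zero-free region. Yi \cite{Yi} combines a Gaussian representation with truncation for other counting problems. Recovering the constant term of a generating function from inexact values is familiar from population recovery \cite{MS,DOS}.

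We describe the algorithms in real arithmetic. Rounding is dealt with in Appendix \ref{round}.

\section{The Determinant Lemma}\label{det}
Until the end of Section \ref{alg}, $K$ and $z$ are as in Theorem \ref{th3}. Let $\bK$ be obtained from $K$ by replacing each eigenvalue larger than $\D$ with $\D$. Then
\begin{equation}\label{split}
K=\bK+RR^T,\qquad \tfrac12I\preceq\bK\preceq\D I,\qquad\|RR^T\|\leq b,
\end{equation}
for a real $n\times k$ matrix $R$. Let $\kappa_v=\bK_{vv}$, so that $1/2\leq\kappa_v\leq\D$.

Let $g\in\C^n$ and let $\Sigma$ be real and positive semidefinite. We write $\NC(g,\Sigma)$ for the law of $g+(\xi'+i\xi'')/\sqrt2$, where $\xi',\xi''$ are independent centred real Gaussian vectors with covariance $\Sigma$. For invertible $\Sigma$, its density at $a$ is $\pi^{-n}(\det\Sigma)^{-1}\exp\{-(a-g)^*\Sigma^{-1}(a-g)\}$. Let
\[
w(a)=4e^{-4|a|^2},\qquad a\in\C.
\]

\begin{lemma}\label{MainLemma}
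Let $M\succeq I/2$ be real symmetric and let $\xi\sim\NC(g,M-I/4)$. Then for every $S\subseteq[n]$,
\begin{equation}\label{moment}
\E\prod_{v\in S}w(\xi_v)=\frac{\exp\{-g_S^*M_S^{-1}g_S\}}{\det M_S}.
\end{equation}
Consequently, for all $s_1,\ldots,s_n\in\C$,
\begin{equation}\label{formula}
\E\det\big(I-K\diag(s_vw(\xi_v))\big)=\sum_{S\subseteq[n]}\frac{\det K_S}{\det M_S}\,e^{-g_S^*M_S^{-1}g_S}\prod_{v\in S}(-s_v).
\end{equation}
\end{lemma}
\begin{proof}
The function $w/\pi$ is the density of $\NC(0,1/4)$. So the left side of \eqref{moment} is $\pi^{|S|}$ times the density at $0$ of $\xi_S+\eta$, where $\eta\sim\NC(0,I/4)$ is independent of $\xi$. This sum has law $\NC(g_S,M_S)$, which gives \eqref{moment}. For \eqref{formula}, expand the determinant in principal minors.
\end{proof}

We apply \eqref{formula} with $M=K$ and with $M=\bK$. Put $h(a)=\det(I-zK\diag(w(a_v)))$ for $a\in\C^n$. For $f\in\R^n$ and $g\in\C^n$ define
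\begin{align}
Y(f)&=\sum_S(-z)^{|S|}e^{-f_S^TK_S^{-1}f_S},\label{defY}\\
\Psi(g)&=\sum_Sa_S(g),\qquad a_S(g)=(-z)^{|S|}\frac{\det K_S}{\det\bK_S}\,e^{-g_S^*\bK_S^{-1}g_S}.\label{defPsi}
\end{align}
Then $Y(f)$ is the mean of $h$ under $\NC(f,K-I/4)$, and $\Psi(g)$ is its mean under $\NC(g,\bK-I/4)$. By \eqref{split},
\begin{equation}\label{YPsi}
Y(f)=\E\,\Psi(f+R\zeta),\qquad\zeta\sim\NC(0,I_k).
\end{equation}

The next lemma bounds the determinant by a product over the vertices. For $a\in\C$ define $\gamma_v(a)>0$ and $B$ by
\[
\gamma_v(a)^2=1-2\kappa_v\re a+2\D^2|a|^2,\qquad B=\big(2(\sqrt n+b)\big)^k.
\]
Since $\kappa_v\leq\D$, we have $\gamma_v(a)^2\geq(1-\D|a|)^2+\D^2|a|^2$. So $\gamma_v(a)$ is indeed positive, and $|a|\leq\gamma_v(a)$.

\begin{lemma}\label{Had}
For every complex diagonal matrix $X=\diag(X_v)$,
\[
|\det(I-KX)|\leq B\prod_v\gamma_v(X_v).
\]
In particular, $|h(a)|\leq B$ for all $a\in\C^n$.
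\end{lemma}
\begin{proof}
Column $v$ of $I-\bK X$ has squared norm
\[
1-2\kappa_v\re X_v+|X_v|^2(\bK^2)_{vv}\leq\gamma_v(X_v)^2.
\]
Divide column $v$ of $I-KX$ by $\gamma_v(X_v)$, for each $v$. The result has the form $M_1-M_2$, where the columns of $M_1$ have norm at most $1$, and $M_2$ has rank at most $k$ and norm at most $b$.

Write $\sigma_1\geq\sigma_2\geq\cdots$ for singular values. Each of the $k$ largest singular values of $M_1-M_2$ is at most $\sqrt n+b$. By Weyl's inequality, $\sigma_{i+k}(M_1-M_2)\leq\sigma_i(M_1)$ for $i\leq n-k$. As $\sum_i\sigma_i(M_1)^2\leq n$, the AM--GM inequality gives, for $k<n$,
\[
\prod_{i=1}^{n-k}\sigma_i(M_1)^2\leq\Big(\frac{n}{n-k}\Big)^{n-k}\leq e^k.
\]
Hence $|\det(M_1-M_2)|\leq(\sqrt n+b)^ke^{k/2}\leq B$.

For the last claim, $X_v=zw(a_v)$ lies in $[0,4z]$. Thus $\D^2X_v\leq1/25<\kappa_v$, and $\gamma_v(X_v)^2=1-2X_v(\kappa_v-\D^2X_v)\leq1$.
\end{proof}

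\section{Dividing out the independent approximation}\label{key}
Fix $g\in\C^n$. Choose integers $\mu_v\geq1$ with
\begin{equation}\label{mu}
|g_v|^2\leq\mu_v\leq|g_v|^2+2,
\end{equation}
and put $\mu(S)=\sum_{v\in S}\mu_v$. Let
\[
q_v=ze^{-|g_v|^2/\kappa_v},\qquad Q=\sum_vq_v,\qquad\rho=\frac1{32\D^3}.
\]
One may think of $|g_v|^2$ as the expected number of visits to $v$. Then $q_v/z$ is the probability of missing $v$ that the First Visit Lemma of Cooper and Frieze \cite{CFreg} would predict, and independent vertices would give $\Psi(g)\approx e^{-Q}$. We measure the departure from independence by the entire function
\begin{equation}\label{defF}
F(t)=\exp\Big\{\sum_vq_vt^{\mu_v}\Big\}\sum_{S\subseteq[n]}a_S(g)\,t^{\mu(S)},
\end{equation}
which satisfies $\Psi(g)=e^{-Q}F(1)$.

The exponents $\mu_v$ are chosen so that few sets have small $\mu(S)$. The price is that on a circle $|t|=e^\rho$, the sum $\sum_vq_v|t|^{\mu_v}$ may exceed $Q$ by a power of $n$. The following lemma shows that the two factors in \eqref{defF} cancel almost completely.

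\begin{lemma}\label{KeyLemma}
If $|t|\leq e^\rho$ then $|F(t)|\leq Be^{Q/2}$.
\end{lemma}

We use the Gaussian H\"older inequality of Chen, Dafnis and Paouris \cite[Theorem 1]{CDP}, which is a form of the Brascamp--Lieb inequality.

\begin{lemma}[\cite{CDP}]\label{Holder}
Let $\xi_1,\ldots,\xi_n$ be jointly Gaussian random vectors. Let $T$ be their joint covariance matrix, with diagonal blocks $T_{11},\ldots,T_{nn}$. If $p\geq1$ and $T\preceq p\diag(T_{11},\ldots,T_{nn})$, then for all non-negative measurable functions $f_v$,
\[
\E\prod_vf_v(\xi_v)\leq\prod_v\big(\E f_v(\xi_v)^p\big)^{1/p}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{KeyLemma}]
Let $\xi\sim\NC(g,\bK-I/4)$, let $X_v=zt^{\mu_v}w(\xi_v)$ and let $X=\diag(X_v)$. By \eqref{formula}, the sum over $S$ in \eqref{defF} equals $\E\det(I-KX)$.

Let $p=4\D$. Since $\kappa_v\geq1/2$,
\[
\bK-I/4\preceq\D I\preceq p\diag(\kappa_v-1/4).
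\]
So Lemma \ref{Holder} applies to the $\xi_v$, viewed as vectors in $\R^2$. With Lemma \ref{Had} it gives
\begin{equation}\label{prod}
|F(t)|\leq B\prod_ve^{q_v\re(t^{\mu_v})}\big(\E\,\gamma_v(X_v)^p\big)^{1/p}.
\end{equation}
We show that the factor for $v$ is at most $e^{q_v/2}$.

Fix $v$ and let $r=\D|X_v|$. Write $\gamma_v(X_v)^2=1+s$, so that $s=-2\kappa_v\re X_v+2r^2>-1$. We have $|s|\leq2r(1+2r)$ and $1+|s|\leq(1+2r)^2$. As $p/2\geq2$, Taylor's theorem gives
\begin{align}
\gamma_v(X_v)^p&\leq1+\frac p2s+\frac{p^2}8s^2(1+|s|)^{p/2-2}\nonumber\\
&\leq1-p\kappa_v\re X_v+p^2r^2(1+2r)^{p-2}.\label{taylor}
\end{align}
By \eqref{moment} with $S=\{v\}$, the linear term has expectation
\begin{equation}\label{linear}
\E(-p\kappa_v\re X_v)=-pq_v\re(t^{\mu_v}).
\end{equation}

Now consider the last term of \eqref{taylor}. We have $r\leq\D ze^{\rho\mu_v}w(\xi_v)$ and $w\leq4$, so $1+2r\leq(1+8\D z)e^{\rho\mu_v}$. Also $(1+8\D z)^p\leq e^{32\D^2z}\leq e^{0.32}$ and $\rho p=1/(8\D^2)$. Using \eqref{mu},
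\begin{equation}\label{rem}
r^2(1+2r)^{p-2}\leq e^{0.32}\D^2z^2e^{\rho p\mu_v}w(\xi_v)^2\leq e^{0.57}\D^2z^2e^{|g_v|^2/(8\D^2)}w(\xi_v)^2.
\end{equation}
The function $w^2/(2\pi)$ is the density of $\NC(0,1/8)$. Arguing as for \eqref{moment},
\begin{equation}\label{w2}
\E\,w(\xi_v)^2=\frac{2}{\kappa_v-1/8}\exp\Big\{-\frac{|g_v|^2}{\kappa_v-1/8}\Big\}\leq\frac{16}3\exp\Big\{-\frac{|g_v|^2}{\kappa_v}-\frac{|g_v|^2}{8\D^2}\Big\}.
\end{equation}
The extra decay in \eqref{w2} cancels the growth in \eqref{rem}. Since $16e^{0.57}/3<10$, we obtain from \eqref{z0} that
\[
\E\big(p^2r^2(1+2r)^{p-2}\big)\leq10p^2\D^2zq_v=40\D^3z\,pq_v\leq\frac{pq_v}2.
\]
Combining this with \eqref{taylor} and \eqref{linear},
\[
\E\,\gamma_v(X_v)^p\leq1-pq_v\re(t^{\mu_v})+\frac{pq_v}2\leq\exp\Big\{p\Big(\frac{q_v}2-q_v\re(t^{\mu_v})\Big)\Big\}.
\]
Substituting into \eqref{prod} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{th3}}\label{alg}
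We compute $\Psi$, then $Y$, and then $\Lambda$. Note that $n\leq B^2$ and $B=(nb)^{O(k)}$.

\subsection{Computing $\Psi$}
\begin{lemma}\label{algPsi}
Given $g\in\C^n$, we can compute $\Psi(g)$ to within $\e$ in time $(\D B/\e)^{O(\D^3)}$.
\end{lemma}
\begin{proof}
Let $L=\log(B/\e)$. Lemma \ref{KeyLemma} at $t=1$ gives $|\Psi(g)|\leq Be^{-Q/2}$. So if $Q\geq2L$ we may output $0$.

Suppose then that $Q\leq3L$. Write $F(t)=\sum_jF_jt^j$. By Lemma \ref{KeyLemma} and Cauchy's inequality, $|F_j|\leq Be^{Q/2}e^{-\rho j}$. Let $J=\lceil\rho^{-1}\log(B/(\rho\e))\rceil$. Then
\[
\Big|\Psi(g)-e^{-Q}\sum_{j\leq J}F_j\Big|\leq B\sum_{j>J}e^{-\rho j}\leq\frac{Be^{-\rho J}}\rho\leq\e.
\]
By \eqref{defF}, the coefficients $F_0,\ldots,F_J$ are obtained by multiplying two power series up to degree $J$. This requires $a_S(g)$ only for the sets with $\mu(S)\leq J$, and each $a_S(g)$ is found in polynomial time from \eqref{defPsi}.

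It remains to count these sets. By \eqref{mu} and $\kappa_v\geq1/2$, we have $e^{-2\mu_v}\leq q_v/z$. Therefore
\[
|\{S:\mu(S)\leq J\}|\leq e^{2J}\prod_v(1+e^{-2\mu_v})\leq e^{2J+Q/z}.
\]
Both $J$ and $Q/z$ are $O(\D^3\log(\D B/\e))$. The family is closed under taking subsets, so depth-first search lists it with polynomial work per member.
\end{proof}

\subsection{Computing $Y$}
We replace the Gaussian average in \eqref{YPsi} by a finite sum. The proof of the next lemma is a routine use of Poisson summation and is given in Appendix \ref{quad}.

\begin{lemma}\label{grid}
Let $L\geq1$ satisfy $2ke^{-L}\leq1$. There is an explicit positive measure $\nu$ on $\C^k$, with total mass at most $3$ and at most $(13\sqrt{bL^3})^{2k}$ atoms, such that for all $f\in\R^n$,
\[
\Big|Y(f)-\int\Psi(f+R\zeta)\,d\nu(\zeta)\Big|\leq4kBe^{-L}.
\]
\end{lemma}

Take $L=\lceil\log(8kB/\e)\rceil$, and use Lemma \ref{algPsi} to evaluate $\Psi$ to within $\e/6$ at every atom. This gives $Y(f)$ to within $\e$. Since $L^k\leq k^ke^L\leq n^ke^L$, the number of atoms is $((nb)^k/\e)^{O(1)}$. So the total time is $(\D(nb)^k/\e)^{O(\D^3)}$.

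\subsection{Computing $\Lambda$}
Fix $0\neq f\in\R^n$ and consider $Y(sf)$ for real $s$. By \eqref{defY} it is an even function of $s$, with second derivative $-2\Lambda(f,f)$ at $s=0$.

We bound its fourth derivative. Let $\xi\sim\NC(sf,K-I/4)$, and let
\[
\beta_f^2=2f^T(K-I/4)^{-1}f\leq8\|f\|^2.
\]
Shifting the mean of $\xi$ by $s'f$ multiplies its density by $\exp\{s'\beta_fZ-s'^2\beta_f^2/2\}$, where $Z$ is an affine function of $\re\xi$ with a standard normal law. Differentiating four times at $s'=0$ and using $|h|\leq B$,
\[
\Big|\frac{d^4}{ds^4}Y(sf)\Big|=\beta_f^4\,\big|\E\big(h(\xi)(Z^4-6Z^2+3)\big)\big|\leq64\sqrt{24}\,B\|f\|^4.
\]
It follows that
\[
|Y(sf)-Y(0)+s^2\Lambda(f,f)|\leq14B\|f\|^4s^4,
\]
and this is trivially true for $f=0$ as well. Apply it with $f=x+y$ and $f=x-y$, both of norm at most $2b$. As $\Lambda$ is a symmetric bilinear form,
\[
\Big|\Lambda(x,y)-\frac{Y(s(x-y))-Y(s(x+y))}{4s^2}\Big|\leq112Bb^4s^2.
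\]
We take $s^2=\e/(224Bb^4)$ and compute the two values of $Y$ to within $\e s^2$. The total error is at most $\e$, and the running time is $(\D(nb)^k/\e)^{O(\D^3)}$. This proves Theorem \ref{th3}.

\section{Computing the cover time}\label{cover}
Fix $G,u,\delta,\e$ as in Theorem \ref{th2} and write $T=T_{cov}(u)$. Let
\[
\alpha=\frac{\e}{2n^6},\qquad\beta=1-\alpha,\qquad\D=\frac1\delta,\qquad b=\frac1\alpha,\qquad k=r_\delta(G).
\]
Let $A$ be the adjacency matrix of $G$ and let $D=\diag(d_v)$. Then $k$ is the number of positive eigenvalues of $A-(1-\delta)D$, and so it can be found exactly in polynomial time.

\subsection{The unvisited set}
Stop the walk at an independent time $\tau$ with $\Pr(\tau\geq t)=\beta^t$ for $t\geq0$. Let $U$ be the set of vertices that do not occur among $\cW_u(0),\ldots,\cW_u(\tau)$, and let
\[
\Pi(s)=\E(s^{|U|}),\qquad\text{so that}\qquad\Pi(0)=\Pr(T\leq\tau)=\E(\beta^T).
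\]

We first show that $\Pi(0)$ determines $C_u$. By the Markov property, $\E((T-t)^+)\leq C_G\Pr(T>t)$. Summing over $t\geq0$ gives $\E\binom T2\leq C_G^2\leq n^6$. Since $\alpha T-\alpha^2\binom T2\leq1-\beta^T\leq\alpha T$,
\begin{equation}\label{CPi}
\Big|C_u-\frac{1-\Pi(0)}\alpha\Big|\leq\alpha n^6=\frac\e2.
\end{equation}

Next let
\[
K=(I-\beta D^{-1/2}AD^{-1/2})^{-1},\qquad x_v=\frac{K_{uv}}{\sqrt{d_u}},\qquad y_v=\sqrt{d_v}.
\]
The eigenvalues of $K$ are $1/(1-\beta\lambda_i)\in[1/2,b]$, and such an eigenvalue exceeds $\D$ only if $\lambda_i>1-\delta$. So $K$ is admissible. Also $\|x\|\leq b$ and $\|y\|\leq n\leq b$.

\begin{lemma}\label{sieve}
For every $z$, we have $\Pi(1-z)=(1-z)^n-\Lambda(x,y)$, with $\Lambda$ as in \eqref{Lam}.
\end{lemma}
\begin{proof}
Let $S\neq\emptyset$ and let $T_S\geq0$ be the hitting time of $S$. For $j\in S$, let $H_j$ be the expectation of $\beta^{T_S}$ on the event $\cW_u(T_S)=j$. The Green function is $\sum_{t\geq0}\beta^tP^t(j,v)=K_{jv}\sqrt{d_v/d_j}$. The strong Markov property at $T_S$ therefore gives
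\[
x_v=\sum_{j\in S}\frac{H_j}{\sqrt{d_j}}K_{jv}\qquad\text{for }v\in S.
\]
So $H_j=y_j(K_S^{-1}x_S)_j$, and
\[
\Pr(S\subseteq U)=1-\sum_{j\in S}H_j=1-x_S^TK_S^{-1}y_S.
\]
The two ends of this equation also agree for $S=\emptyset$. Now substitute into $\E((1-z)^{|U|})=\sum_S(-z)^{|S|}\Pr(S\subseteq U)$.
\end{proof}

\subsection{From $z\leq z_0$ to $z=1$}
Theorem \ref{th3} and Lemma \ref{sieve} give $\Pi(1-z)$ only for small $z$. We reach $z=1$ by using the fact that $|\Pi(s)|\leq1$ for all complex $s$ with $|s|\leq1$.

\begin{lemma}\label{extra}
For each integer $N\geq1$ there are explicit points $\hat z_0,\ldots,\hat z_N\in[z_0/2,z_0]$ and real numbers $\ell_0,\ldots,\ell_N$ such that
\[
\Big|\Pi(0)-\sum_{i=0}^N\ell_i\,\Pi(1-\hat z_i)\Big|\leq\frac{e^{-Nz_0/2}}{z_0}\qquad\text{and}\qquad\sum_{i=0}^N|\ell_i|\leq\Big(\frac{8e}{z_0}\Big)^N.
\]
\end{lemma}
\begin{proof}
Let $a=1-z_0$ and $\psi(\omega)=\Pi\big((a+\omega)/(1+a\omega)\big)$. Then $\psi$ is analytic in a neighbourhood of the closed unit disc, $|\psi|\leq1$ on that disc, and $\psi(-a)=\Pi(0)$. For $0\leq i\leq N$ put
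\[
\omega_i=\frac{iz_0}{4N},\qquad\hat z_i=z_0\frac{1-\omega_i}{1+a\omega_i},\qquad\ell_i=\prod_{j\neq i}\frac{-a-\omega_j}{\omega_i-\omega_j}.
\]
Then $\hat z_i\in[z_0/2,z_0]$ and $\psi(\omega_i)=\Pi(1-\hat z_i)$. Hermite's formula for the error in Lagrange interpolation gives
\[
\psi(-a)-\sum_i\ell_i\psi(\omega_i)=\frac1{2\pi\sqrt{-1}}\oint_{|\omega|=1}\frac{\psi(\omega)}{\omega+a}\prod_{j=0}^N\frac{-a-\omega_j}{\omega-\omega_j}\,d\omega.
\]
On the contour, $|\omega+a|\geq z_0$, and each factor of the product has modulus at most $(1-3z_0/4)/(1-z_0/4)\leq1-z_0/2$. This proves the first bound. For the second, $|a+\omega_j|\leq1$, and so
\[
\sum_i|\ell_i|\leq\Big(\frac{4N}{z_0}\Big)^N\sum_i\frac1{i!(N-i)!}=\frac{(8N/z_0)^N}{N!}\leq\Big(\frac{8e}{z_0}\Big)^N.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th2}}
By \eqref{CPi} it is enough to find $\Pi(0)$ to within $\e_1=\alpha\e/2$. Let
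\[
N=\Big\lceil\frac2{z_0}\log\frac2{z_0\e_1}\Big\rceil,\qquad\e_2=\frac{\e_1}2\Big(\frac{z_0}{8e}\Big)^N.
\]
Use Theorem \ref{th3} and Lemma \ref{sieve} to compute each $\Pi(1-\hat z_i)$ to within $\e_2$. Lemma \ref{extra} then gives $\Pi(0)$ to within $\e_1$.

For the running time, $\log(nb)$ and $\log(1/\e_1)$ are $O(\log(n/\e))$. Hence
\[
\log(1/\e_2)=O\big(\D^3\log^2(2\D)\log(n/\e)\big)=O\big(\D^4\log(n/\e)\big).
\]
The $N+1$ applications of Theorem \ref{th3} therefore take time
\[
(N+1)\big(\D(nb)^k/\e_2\big)^{O(\D^3)}=(n/\e)^{O(k\D^3+\D^7)}.
\]
Theorem \ref{th2} follows.

\begin{Remark}
The same algorithm finds the expected time needed to visit every vertex of a prescribed set $W\subseteq V$. We replace $U$ by $U\cap W$, and $K,x,y$ by $K_W,x_W,y_W$. By interlacing, $K_W$ is again admissible.
\end{Remark}

\subsection{Dense graphs and expanders: Proofs of Theorem \ref{th1} and Corollary \ref{cor}}
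If $G\in\cG(n,\theta)$ then
\[
\sum_i\lambda_i^2=\sum_vP^2(v,v)=\sum_v\sum_{v'\sim v}\frac1{d_vd_{v'}}\leq\frac1\theta.
\]
So $r_{1/2}(G)\leq4/\theta$, and Theorem \ref{th1} is the case $\delta=1/2$ of Theorem \ref{th2}.

For Corollary \ref{cor} we may assume that $n\geq j$. Lee, Oveis Gharan and Trevisan \cite[Theorem 1.1]{LGT} show that there are $j$ disjoint non-empty sets $S$, each with $e(S,\overline S)=O(j^2\sqrt{1-\lambda_j})\,d(S)$. One of them has $d(S)\leq2m/j$. Thus $1-\lambda_j\geq c\phi^2/j^4$ for an absolute constant $c>0$. So $r_\delta(G)<j$ for a constant $\delta=\delta(\phi,j)>0$, and Theorem \ref{th2} applies.

\appendix
\section{Proof of Lemma \ref{grid}}\label{quad}
The argument is the usual smoothing of a discrete Gaussian, as in \cite{MR}. Let $\varphi_s$ be the centred normal density with standard deviation $s$. Put $\sigma=1/(2\sqrt b)$ and $\eta=\sigma/\sqrt L$. Let $\nu_\infty$ be the measure on $\R$ with mass $\eta\varphi_1(j\eta)$ at $j\eta$ for each integer $j$, and let $\nu_1$ be its restriction to $[-3L,3L]$. Then $\nu_1$ has at most $13\sqrt{bL^3}$ atoms. Identify $\R^k\times\R^k$ with $\C^k$ by $(\zeta',\zeta'')\mapsto(\zeta'+i\zeta'')/\sqrt2$, and take $\nu=\nu_1^{\otimes2k}$.

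Let $s^2=\sigma^2/(1+\sigma^2)\geq\sigma^2/2$. Completing the square gives
\[
(\nu_\infty*\varphi_\sigma)(a)=(\varphi_1*\varphi_\sigma)(a)\sum_{j\in\mathbb Z}\eta\,\varphi_s\Big(j\eta-\frac a{1+\sigma^2}\Big).
\]
By Poisson summation, the last sum differs from $1$ by at most
\[
2\sum_{l\geq1}e^{-2\pi^2s^2l^2/\eta^2}\leq2\sum_{l\geq1}e^{-\pi^2Ll^2}\leq3e^{-9L}.
\]
The mass of $\nu_\infty$ outside $[-3L,3L]$ is at most the probability that a standard normal variable exceeds $3L-\eta\geq2L$ in modulus, which is at most $e^{-2L}$. Hence
\[
\|\nu_1*\varphi_\sigma-\varphi_1*\varphi_\sigma\|_{L^1}\leq3e^{-9L}+e^{-2L}\leq e^{-L}.
\]
The $2k$-fold products of these two densities are therefore at $L^1$ distance at most $(1+e^{-L})^{2k}-1\leq4ke^{-L}$. In particular, $\nu$ has total mass at most $3$.

By \eqref{split}, the matrix $\Sigma=\bK-I/4-\sigma^2RR^T$ is positive semidefinite. Let $\widetilde\Psi(g)$ be the mean of $h$ under $\NC(g,\Sigma)$. Then $|\widetilde\Psi|\leq B$, and $\Psi(g)=\E\,\widetilde\Psi(g+\sigma R\zeta)$ for $\zeta\sim\NC(0,I_k)$. By \eqref{YPsi}, the two quantities compared in the lemma are the integrals of $\zeta\mapsto\widetilde\Psi(f+R\zeta)$ against the two product densities. They differ by at most $4kBe^{-L}$.\qed

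\section{Rounding}\label{round}
In time polynomial in $n$, $\log b$ and $\ell$, standard methods produce an orthogonal diagonalisation of a symmetric matrix within $2^{-\ell}$ of $K$. Moving its eigenvalues by at most $2^{-\ell}$ makes this matrix admissible, and we use it in place of $K$. This provides the decomposition \eqref{split}. Every $K_S^{-1}$ has norm at most $2$, so the replacement changes \eqref{Lam} by $O(2^nb^22^{-\ell})$.

The algorithm then makes only two decisions that depend on comparing real numbers: the choice of $\mu_v$ in \eqref{mu}, and the choice between the cases $Q\geq2L$ and $Q\leq3L$ in Lemma \ref{algPsi}. Both leave room for error. The cut-offs, such as $J$ and $N$, may be rounded up.

All other quantities are formed by arithmetic operations, square roots and exponentials, and by determinants and inverses of matrices whose least eigenvalue is at least $1/2$. Their moduli, and their derivatives with respect to the data, are at most exponential in a polynomial of $n$, $\D$ and $\log(b/\e)$. So it suffices to carry a number of bits that is polynomial in these parameters. This does not affect the stated running times.

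\end{document}
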